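\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large isoperimetric regions in cylindrically bounded convex bodies]{Large isoperimetric regions in cylindrically bounded convex bodies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


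\begin{abstract}
We give an elementary proof of a theorem of Ritor\'e and Vernadakis: in a cylindrically bounded convex body, truncated translations of isoperimetric regions of diverging volume converge in Hausdorff distance to a half-slab, and their free boundaries converge to a flat section of the asymptotic cylinder. The boundary of the body is not assumed to be regular. The same argument yields existence for large volumes, the limit of the isoperimetric profile, and the characterization of large isoperimetric regions in right convex cylinders.
\end{abstract}

\subjclass[2020]{49Q10, 49Q20, 52B60}
\keywords{Isoperimetric regions, isoperimetric profile, unbounded convex bodies, convex cylinders}

\maketitle

\section{Introduction}

This note is about sets of least relative perimeter and large prescribed volume in a \emph{cylindrically bounded convex body}. By this we mean an unbounded closed convex set $C\subset\rr^n\times\rr$, with non-empty interior, that contains no line and has bounded projection on $\rr^n$. If $K$ is the closure of the projection, then $K\times\rr$ is called the \emph{asymptotic cylinder} of $C$. The least perimeter, as a function of the volume, is the \emph{isoperimetric profile} of $C$, and the sets attaining it are the \emph{isoperimetric regions}. For large volumes one expects such a region to be, almost exactly, the part of $C$ on the bounded side of a horizontal hyperplane.

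Ritor\'e and Vernadakis confirmed this in \cite[Thm.~4.13]{rv}. They showed that truncated translations of isoperimetric regions of diverging volume converge in Hausdorff distance to a half-slab $K\times[0,b]$, and that the free boundaries converge as well. Their proof first classifies the large isoperimetric regions of $K\times\rr$, following Duzaar and Steffen \cite{ds}. It then establishes the concavity of the profile of $C$, by a stability argument that requires smooth boundaries, derives uniform density estimates from it, and passes to the limit using bilipschitz maps. Leonardi, Ritor\'e and Vernadakis \cite[Thm.~6.20]{lrv} obtained existence for large volumes without smoothness, within their theory of generalized isoperimetric regions. Antonelli and Pozzetta \cite[Thm.~1.3]{ap} extended both existence and convergence to non-collapsed Alexandrov spaces of non-negative curvature and linear volume growth, a class that includes all the bodies considered here. Their method rests on Gromov--Hausdorff limits at infinity and on the isoperimetric theory of RCD spaces.

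Our purpose is to prove the convergence theorem directly, for an arbitrary cylindrically bounded convex body. We use no concavity of the profile, no regularity of minimizers, no limit space, and no previous knowledge of the problem in the cylinder. Apart from basic properties of the perimeter, the only tool is the Poincar\'e inequality in a bounded convex set.

The starting point is that sliding a set towards the bottom of $C$, and discarding what leaves $C$, does not increase its perimeter. Hence an isoperimetric region $E$ may be compared with every set of larger volume. Let $a$ be the height up to which $E$ fills $C$. Comparison with the sets obtained by filling $C$ up to a greater height shows that $E$ misses a definite portion of each section above $a$. On the other hand, the vertical component of the normal to $E$ already accounts for nearly all the available perimeter. So $E$ has very little volume above $a$. Finally, whatever is cut off the top of $E$ can be restored by adding a large ball centered at the bottom of $C$, at a cost of order $1/a$ per unit volume. This forces $E$ to end just above $a$.

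These three steps prove Proposition~\ref{prp:trap}, which traps the free boundary between two nearby hyperplanes. The convergence result, Theorem~\ref{thm:main}, is an immediate consequence. We also recover existence for large volumes and the limit of the profile \cite[Prop.~4.5 and Thm.~4.1]{rv} in Theorem~\ref{thm:exist}, and the characterization of slabs \cite[Thm.~3.9 and Cor.~3.10]{rv} in Corollary~\ref{cor:cyl}. The results of \cite{rv} on concavity and on small volumes are not treated here.

Several of the ingredients are old. Deriving a differential inequality for the volume of a truncation is De Giorgi's classical argument for density estimates; it is applied under a volume constraint in \cite{gmt}, \cite{lr} and \cite[Thm.~4.9]{rv}, with balls where we use half-spaces. The relative isoperimetric inequality on horizontal sections is used in \cite{ds} and \cite[Thms.~3.9 and 4.1]{rv}. Lemma~\ref{lem:ball} is the familiar calibration of a ball by the position vector. The contribution of this note is to combine them so that nothing else is needed.

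The paper has three more sections. Notation and standard facts are collected in Section~\ref{sec:prelim}, four perimeter estimates are proven in Section~\ref{sec:estimates}, and they are applied to isoperimetric regions in Section~\ref{sec:large}.

\section{Preliminaries}
\label{sec:prelim}

Points of $\rr^n\times\rr$, $n\ge 1$, are written $z=(x,t)$, and $e=(0,1)$. We denote Lebesgue measure by $|\cdot|$, Hausdorff measure by $H^n$, and the perimeter of a set $E$ in an open set $U$ by $P(E,U)$.

Let $C$ be a cylindrically bounded convex body with asymptotic cylinder $K\times\rr$; half-cylinders are allowed. The recession cone of $C$ is a vertical half-line, which we may take to point upwards. Then $C$ has a lowest point, and after a translation
\[
0\in C\subset K\times[0,\infty),\qquad C+he\subset C\quad\text{for all } h\ge 0.
\]
The sections $C_t=\{x:(x,t)\in\intt C\}$ are open and convex, $C_0=\emptyset$, and they increase to $\intt K$ as $t\to\infty$. In particular they converge to $K$ in Hausdorff distance, and $A(t)=H^n(C_t)$ increases to $A_\infty=H^n(K)$. We put
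\[
D=\diam K,\qquad \Om_s=C\cap\{t\le s\},\qquad \Om_\infty=C,\qquad B_r=C\cap\{|z|\le r\},
\]
so that $B_r\subset\Om_r\subset B_{r+D}$. Given $v>0$, the height $T=T(v)$ is defined by $|\Om_T|=v$.

For a measurable set $E\subset C$ we write $P_C(E)=P(E,\intt C)$. The isoperimetric profile is $I_C(v)=\inf\{P_C(E):E\subset C,\ |E|=v\}$, and $E$ is an isoperimetric region if $P_C(E)=I_C(|E|)$. Observe that
\begin{equation}
\label{eq:upper}
I_C(v)\le P_C(\Om_T)=A(T)\le A_\infty.
\end{equation}
The \emph{free boundary} of $E$ is $\ptl_CE=\ptl E\cap\intt C$. When speaking of free boundaries or Hausdorff distance we take, as usual, a representative of $E$ containing all its points of density one and none of density zero. Elsewhere, inclusions between measurable sets are meant up to null sets.

We use the standard theory of sets of finite perimeter \cite{afp}, \cite{maggi}: compactness, lower semicontinuity, the divergence theorem, the inequality
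\begin{equation}
\label{eq:submod}
P_C(E\cup F)+P_C(E\cap F)\le P_C(E)+P_C(F),
\end{equation}
and the following formulas. Let $P_C(E)<\infty$, let $E_t=\{x:(x,t)\in E\}$, and set
\[
m(t)=H^n(C_t\cap E_t),\qquad u(t)=H^n(C_t\setminus E_t).
\]
Cutting by the hyperplane $\{t=s\}$ gives, for almost every $s>0$,
\begin{align}
\label{eq:fill}
P_C(\Om_s\setminus E)+P_C(E\cup\Om_s)&=P_C(E)+2u(s),\\
\label{eq:cut}
P_C(E\setminus\Om_s)+P_C(E\cap\Om_s)&=P_C(E)+2m(s).
\end{align}
Let $\Sigma$ be the reduced boundary of $E$ in $\intt C$ and $(\nu_x,\nu_t)$ its unit normal. If $E^x$, $C^x\subset\rr$ are the vertical sections of $E$ and $\intt C$ over $x$, then (see \cite[Thm.~18.11]{maggi} and \cite[\S 3.11]{afp})
\begin{equation}
\label{eq:slices}
\int_\Sigma|\nu_x|\,dH^n=\int_0^\infty P(E_t,C_t)\,dt,\qquad
\int_\Sigma|\nu_t|\,dH^n=\int_{K}P(E^x,C^x)\,dx.
\end{equation}

We also need the classical relative isoperimetric inequality, in the following form. Here $\omega_k$ is the volume of the unit ball of $\rr^k$.

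\begin{lemma}
\label{lem:poincare}
If $Q\subset\rr^k$ is a bounded open convex set and $F\subset Q$ has finite perimeter in $Q$, then
\[
|F|\,|Q\setminus F|\le\omega_k^{1-1/k}(\diam Q)^k\,|F|^{1/k}\,P(F,Q).
\]
\end{lemma}

\begin{proof}
Let $S=Q\setminus F$; we may assume $|S|>0$. For $f\in W^{1,1}(Q)$ with mean value $f_S$ on $S$, the Poincar\'e inequality \cite[Lemma~7.16]{gt} states that
\[
|S|\,|f(x)-f_S|\le\frac{(\diam Q)^k}{k}\int_Q|x-y|^{1-k}\,|\nabla f(y)|\,dy\qquad\text{for a.e. }x\in Q.
\]
Integrate over $x\in F$. We have $\int_F|x-y|^{1-k}dx\le k\,\omega_k^{1-1/k}|F|^{1/k}$, since for given $|F|$ the integral is largest for a ball centered at $y$. Now let $f\to\chi_F$ in $L^1(Q)$ with $\int_Q|\nabla f|\to P(F,Q)$.
\end{proof}

\section{Perimeter estimates in cylindrically bounded convex sets}
\label{sec:estimates}

In this section $E$ and $F$ are subsets of $C$ with finite volume and finite relative perimeter. Here and later, $c,c_0,c_1,\ldots$ are positive constants depending only on $C$. We begin by showing that volume can be removed at no cost.

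\begin{lemma}
\label{lem:slide}
If $F\subset\Om_R$, $R\le\infty$, and $0<v\le|F|$, then there is $F'\subset\Om_R$ with $|F'|=v$ and $P_C(F')\le P_C(F)$.
\end{lemma}

\begin{proof}
For $h\ge 0$ let $F'=(F-he)\cap C\subset\Om_R$. Then
\[
P_C(F')=P(F,he+\intt C)\le P_C(F).
\]
The volume $|F'|=|F\cap(C+he)|$ is continuous in $h$ and decreases from $|F|$ to $0$, so it equals $v$ for some $h$.
\end{proof}

\begin{lemma}
\label{lem:isop}
We have $P_C(F)\ge c_0\min\{|F|,1\}^{n/(n+1)}$.
\end{lemma}

\begin{proof}
The convex sets $Q_j=\intt C\cap\{j<t<j+1\}$, $j=0,1,\ldots$, have diameter at most $D+1$ and volume at least $|Q_0|$. Let $w_0=\min\{1,|Q_0|/2\}$. If $|F|\le w_0$, then $|Q_j\setminus F|\ge w_0$, and Lemma~\ref{lem:poincare} gives
\[
P_C(F)\ge\sum_jP(F,Q_j)\ge c\sum_j|F\cap Q_j|^{n/(n+1)}\ge c\,|F|^{n/(n+1)}.
\]
If $|F|>w_0$, then $P_C(F)\ge c\,w_0^{n/(n+1)}$ by this case and Lemma~\ref{lem:slide}.
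\end{proof}

Next we see that adding volume with a large ball is cheap.

\begin{lemma}
\label{lem:ball}
For every $r>0$ we have $P_C(F\cup B_r)\le P_C(F)+\frac{n+1}{r}\,|B_r\setminus F|$.
\end{lemma}

\begin{proof}
Since $C$ is convex and $0\in C$, the outer normal $\nu_C$ satisfies $z\cdot\nu_C\ge0$ on $\ptl C$. So, for $G\subset B_r$ of finite perimeter, the divergence theorem for the field $z$ yields
\[
(n+1)\,|G|\le r\,P_C(G)+\int_{B_r\cap\ptl C}z\cdot\nu_C\,dH^n,
\]
with equality when $G=B_r$. Subtracting the inequality for $G=F\cap B_r$ from this equality we get
\[
P_C(B_r)-P_C(F\cap B_r)\le\tfrac{n+1}{r}\,|B_r\setminus F|,
\]
and we conclude by \eqref{eq:submod}.
\end{proof}

The last estimate says that, if $E$ contains $\Om_a$ and has barely more perimeter, then most of its sections are nearly full or nearly empty.

\begin{lemma}
\label{lem:excess}
If $a\ge 0$ and $\Om_a\subset E$, then $P_C(E)\ge A(a)$ and
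\[
\int_0^\infty m(t)\,u(t)\,dt\le c_1\sqrt{P_C(E)^2-A(a)^2}.
\]
\end{lemma}

\begin{proof}
Call $X$ and $Y$ the integrals of $|\nu_x|$ and $|\nu_t|$ in \eqref{eq:slices}. The triangle inequality for the $\rr^2$-valued function $(|\nu_x|,|\nu_t|)$ gives $X^2+Y^2\le P_C(E)^2$. For almost every $x\in C_a$, the set $E^x$ has finite length and contains an initial interval of the half-line $C^x$, so $P(E^x,C^x)\ge1$. Hence $Y\ge A(a)$. Finally, Lemma~\ref{lem:poincare} in $C_t\subset K$ gives $m(t)\,u(t)\le c_1P(E_t,C_t)$ for almost every $t$, and so $\int mu\le c_1X$.
\end{proof}

\section{Isoperimetric regions of large volume}
\label{sec:large}

The case $R=\infty$ of the following proposition is the one concerning isoperimetric regions. Finite values of $R$ are allowed only in order to obtain existence.

\begin{proposition}
\label{prp:trap}
For every $\eps>0$ there is $v_\eps>0$ with the following property. Let $v\ge v_\eps$, $T=T(v)$ and $T+D\le R\le\infty$. If $E$ minimizes $P_C$ among the subsets of $\Om_R$ of volume $v$, then
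\[
\Om_{T-\eps}\subset E\subset\Om_{T+\eps}.
\]
\end{proposition}

\begin{proof}
We have $P_C(E)\le P_C(\Om_T)\le A_\infty$ and, by Lemma~\ref{lem:slide},
\begin{equation}
\label{eq:min}
P_C(E)\le P_C(F)\qquad\text{whenever } F\subset\Om_R,\ |F|\ge v.
\end{equation}
The functions
\[
w(s)=|\Om_s\setminus E|,\qquad W(s)=|E\setminus\Om_s|
\]
are Lipschitz, with $w'=u$ and $W'=-m$ almost everywhere. Let $a\in[0,T]$ be the largest zero of $w$, and let $\eta=W(a)=v-|\Om_a|$.

\smallskip
\noindent\emph{Step 1. The sections above $a$ are not nearly full.} For almost every $s\in(a,R)$ we combine \eqref{eq:fill}, inequality \eqref{eq:min} for $F=E\cup\Om_s$, and Lemma~\ref{lem:isop} to get
\[
2w'(s)=2u(s)\ge P_C(\Om_s\setminus E)\ge c_0\min\{w(s),1\}^{n/(n+1)}.
\]
So, while $0<w<1$, the derivative of $w^{1/(n+1)}$ is at least $\kappa=c_0/(2n+2)$. Thus $w(s)^{1/(n+1)}\ge\min\{\kappa(s-a),1\}$. Inserting this in the last inequality we obtain, for every $0<h\le1$,
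\begin{equation}
\label{eq:u}
u(s)\ge c_2h^n\qquad\text{for a.e. } s\in(a+h,R).
\end{equation}

\smallskip
\noindent\emph{Step 2. There is little volume above $a$.} Since $m\le A_\infty$, and $m=0$ beyond $R$, inequality \eqref{eq:u} and Lemma~\ref{lem:excess} imply
\begin{equation}
\label{eq:eta}
\eta=\int_a^\infty m\,dt\le A_\infty h+\frac{c_1}{c_2h^n}\sqrt{A_\infty^2-A(a)^2},\qquad 0<h\le 1.
\end{equation}
Taking $h=1$ we get $\eta\le c_3$, and so $A_\infty a\ge|\Om_a|\ge v-c_3$. Hence $a\to\infty$ and $A(a)\to A_\infty$ as $v\to\infty$. As $h$ is arbitrary, \eqref{eq:eta} now shows that $\eta\to0$. These limits are uniform in $E$ and $R$, and we assume from now on that $v$ is so large that $\eta\le1$ and $a\ge(2n+2)/c_0$.

\smallskip
\noindent\emph{Step 3. The set $E$ ends just above $a$.} Let $s>a$ and $F=E\cap\Om_s$. Since $B_a\subset\Om_a\subset F$ and $\Om_T\subset B_{T+D}$, by continuity there is $r\in[a,T+D]$ with $|F\cup B_r|=v$, that is, with $|B_r\setminus F|=W(s)$. We have $F\cup B_r\subset\Om_R$, so \eqref{eq:min} and Lemma~\ref{lem:ball} give
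\[
P_C(E)\le P_C(E\cap\Om_s)+\tfrac{n+1}{a}\,W(s).
\]
As $W(s)\le\eta\le1$, Lemma~\ref{lem:isop} and \eqref{eq:cut} yield, for almost every $s>a$,
\[
c_0W(s)^{n/(n+1)}\le P_C(E\setminus\Om_s)\le 2m(s)+\tfrac{n+1}{a}\,W(s)\le-2W'(s)+\tfrac{c_0}{2}\,W(s)^{n/(n+1)}.
\]
So, while $W>0$, the derivative of $W^{1/(n+1)}$ is at most $-\kappa/2$. Therefore $W(a+\delta)=0$ for $\delta=2\kappa^{-1}\eta^{1/(n+1)}$, and
\[
\Om_a\subset E\subset\Om_{a+\delta}.
\]
Comparing volumes we get $a\le T\le a+\delta$. By Step 2, $\delta\le\eps$ when $v$ is large, and the proof is complete.
\end{proof}

Since the conclusion does not depend on $R$, existence follows.

\begin{theorem}
\label{thm:exist}
A cylindrically bounded convex body $C$ with asymptotic cylinder $K\times\rr$ contains isoperimetric regions of every sufficiently large volume, and $\lim_{v\to\infty}I_C(v)=H^n(K)$.
\end{theorem}

\begin{proof}
Take $\eps=D$ and $v\ge v_\eps$. For each finite $R\ge T+D$, compactness and lower semicontinuity provide a minimizer $E_R$ of $P_C$ among the subsets of $\Om_R$ of volume $v$. All of them lie in $\Om_{T+D}$ by Proposition~\ref{prp:trap}. Hence $E=E_{T+D}$ minimizes $P_C$ among all bounded subsets of $C$ of volume $v$.

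Let now $G\subset C$ be any set of volume $v$ and finite perimeter. The measure of its sections is integrable, so by \eqref{eq:cut} there are $s_j\to\infty$ with $P_C(G\cap\Om_{s_j})\le P_C(G)+o(1)$. For large $j$, add to $G\cap\Om_{s_j}$ a Euclidean ball contained in $C\setminus\Om_{s_j}$ and of volume $|G\setminus\Om_{s_j}|$. The perimeters of these balls tend to $0$, so $P_C(E)\le P_C(G)$. Thus $E$ is an isoperimetric region.

Finally, Lemma~\ref{lem:excess} and \eqref{eq:upper} give $A(T-D)\le I_C(v)\le A_\infty$, and $T\to\infty$ as $v\to\infty$.
\end{proof}

We come to the convergence theorem.

\begin{theorem}
\label{thm:main}
Let $C$ be a cylindrically bounded convex body with asymptotic cylinder $K\times\rr$, and let $\{E_i\}_{i\in\nn}$ be isoperimetric regions in $C$ with $|E_i|\to\infty$. Fix $b>0$, and take any heights $\tau_i$ such that $T(|E_i|)-\tau_i\to b$. Then, in Hausdorff distance,
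\[
(E_i-\tau_ie)\cap\{t\ge0\}\to K\times[0,b],\qquad \ptl_CE_i-\tau_ie\to K\times\{b\}.
\]
\end{theorem}

\begin{proof}
Let $0<\eps<b$. By Proposition~\ref{prp:trap} and our choice of representatives, for large $i$ the points of $\intt C$ with $t\le\tau_i+b-\eps$ are interior to $E_i$, and those of $C$ with $t\ge\tau_i+b+\eps$ are exterior to $E_i$. Hence
\[
C_{\tau_i}\times[0,b-\eps]\subset(E_i-\tau_ie)\cap\{t\ge0\}\subset K\times[0,b+\eps].
\]
For the same reason, $\ptl_CE_i-\tau_ie$ is contained in $K\times[b-\eps,b+\eps]$ and meets the segment $\{x\}\times[b-\eps,b+\eps]$ for every $x\in C_{\tau_i}$. Since $\tau_i\to\infty$, the sections $C_{\tau_i}$ converge to $K$ in Hausdorff distance. As $\eps$ is arbitrary, both limits follow.
\end{proof}

\begin{remark}
In \cite{rv} the heights $\tau_i$ are chosen so that the truncated sets have a fixed volume $V>0$. This choice is covered by Theorem~\ref{thm:main}. Indeed, with $T_i=T(|E_i|)$, Proposition~\ref{prp:trap} gives $|E_i\mathbin{\triangle}\Om_{T_i}|\to0$. So $|\Om_{T_i}\setminus\Om_{\tau_i}|\to V$, and $T_i-\tau_i\to V/H^n(K)$.
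\end{remark}

To finish, we deduce the description of large isoperimetric regions in right cylinders, which the earlier proofs use as an ingredient.

\begin{corollary}
\label{cor:cyl}
Let $K\subset\rr^n$ be a compact convex set with non-empty interior. There is $v_0>0$ such that the isoperimetric regions of volume $v\ge v_0$ in $K\times[0,\infty)$ are exactly the half-slabs $K\times[0,b]$ of that volume, and those of volume $v\ge 2v_0$ in $K\times\rr$ are exactly the slabs $K\times[t_1,t_2]$ of that volume. For these volumes the profiles equal $H^n(K)$ and $2H^n(K)$, respectively.
\end{corollary}

\begin{proof}
Let $C=K\times[0,\infty)$. For large $v$ an isoperimetric region exists by Theorem~\ref{thm:exist}. For any such region $E$ we have $a>0$ in the proof of Proposition~\ref{prp:trap}, and so $A(a)=A_\infty$. Letting $h\to0$ in \eqref{eq:eta} we get $\eta=0$, that is, $E=\Om_a$.

Given $E\subset K\times\rr$ of volume $v\ge2v_0$, cut it by a horizontal hyperplane into two parts of equal volume. By the first case, each part has perimeter at least $H^n(K)$ in its half-cylinder, with equality only if it is a half-slab. Hence the relative perimeter of $E$ is at least $2H^n(K)$, with equality if and only if $E$ is a slab.
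\end{proof}

\end{document}
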